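# Generic, everywhere and superlogarithmic loss of critical regularity for the 2D Euler equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jo and Kim constructed a velocity in $C^1\cap H^2(\mathbb T^2)$ whose Euler evolution is unbounded in both $C^1$ and $H^2$ on every interval $(0,\delta)$. We prove that for Baire generic data in $C^1\cap H^2$, the solution is nowhere Lipschitz and nowhere $H^2$ at every time $t\ne0$. The loss exceeds every power of the logarithm: the $H^2$ norm stays infinite after the Fourier coefficients are damped by $\exp(-(\log|\xi|)^\kappa)$, for any $\kappa<1/9$. We also treat critical Besov spaces and their logarithmic refinements.

## 1. Introduction

We consider
$$\partial_tu+u\cdot\nabla u+\nabla p=0,\qquad \operatorname{div}u=0$$
on $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$. Velocities on the torus are always divergence free with mean zero. We write $\omega=\operatorname{curl}u$, and $\Phi$ for the flow map. "Solution" means the global Yudovich solution.

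### Previous results

Strong ill-posedness in $H^2$ and in critical Besov spaces, near arbitrary smooth data, is due to Bourgain and Li [3]. Elgindi and Jeong [8] gave a proof for $H^2$ on the torus. Ill-posedness in $C^1$ is due to Bourgain and Li [4] and to Elgindi and Masmoudi [10].

Jo and Kim [12] constructed a symmetric datum $u_0\in C^1\cap H^2$ with
$$\sup_{0<t<\delta}\|u(t)\|_{C^1}=\sup_{0<t<\delta}\|u(t)\|_{H^2}=\infty\qquad\text{for all }\delta>0 .$$
Their proof shows that for small $t>0$ the $H^2$ norm outside $B(0,r)$ grows at least like a small power of $\log(1/r)$.

Let $H^{2,\nu}$ be the space with Fourier weight $|\xi|^2\log^\nu(1+|\xi|)$. For $0<\nu\le1/2$, Cozzi, Harrison and Radke [7] found data in $H^{2,\nu}(\mathbb R^2)$ with $\limsup_{t\to0^+}\|u(t)\|_{H^{2,\nu}}=\infty$. For $\nu>1/2$ the planar problem is well posed, by work of Harrison and Radke reported in [7]. Strong ill-posedness was recently proved in $B^1_{\infty,q}$, $1<q<\infty$ [14], and in $W^{3,1}$ [2].

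A positive number of derivatives can be lost from data rougher than $H^2$ [6, 11]. This cannot happen for $u_0\in C^1\cap H^2$: the estimates of Bruè and Nguyen [5] give $u(t)\in H^s$ for all $s<2$. Generic long-time growth in subcritical spaces was proved by Alazard and Said [1].

### New results

**Theorem 1.** There is a dense $G_\delta$ set of data in $C^1\cap H^2(\mathbb T^2)$ whose solutions have the following properties at every time $t\in\mathbb R\setminus\{0\}$.

(a) $u(t)$ is not Lipschitz on any nonempty open set.

(b) For every nonzero $\chi\in C^\infty(\mathbb T^2)$ and every $0<\kappa<1/9$,
$$\sum_{\xi\in\mathbb Z^2\setminus\{0\}}|\xi|^4\,e^{-(\log|\xi|)^\kappa}\,|\widehat{\chi u}(t,\xi)|^2=\infty .$$
In particular $\chi u(t)\notin H^{2,-m}$ for every $m\ge 0$.

This follows from a more general statement. Fix $1<q\le2$ and $0\le\nu\le1/q'$, where $q'=q/(q-1)$. With $\Delta_n$, $n\geq 0$, the inhomogeneous Littlewood–Paley blocks, put
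$$\|u\|_{q,\nu}=\|u\|_{C^1}+\big\|\big((1+n)^\nu2^{2n}\|\Delta_n\omega\|_{L^1}\big)_{n\geq0}\big\|_{\ell^q},\qquad \kappa_0=\frac{1-\nu q'}{4q'+1}.$$
Write $D_hf=f(\cdot+h)-f$.

**Theorem 2.** Let $\mathcal X$ be a Banach space of velocities that contains the smooth velocities as a dense subspace. Assume that $\|\operatorname{curl}u\|_{L^\infty}\le C\|u\|_{\mathcal X}$ for all $u\in\mathcal X$, and that $\|u\|_{\mathcal X}\le C\|u\|_{q,\nu}$ for smooth $u$. Then there is a dense $G_\delta$ set of data in $\mathcal X$ for which the following hold for every $t\neq0$ and every nonempty open $W\subset\mathbb T^2$.

(a) $u(t)$ is not Lipschitz on $W$.

(b) For all $2\le p<\infty$ and $0<\kappa<\kappa_0$,
$$\limsup_{h\to0}\ |h|^{-2}e^{-|\log|h||^\kappa}\int_W|D_h\omega(t)|^p\,dx=\infty .$$

By Bernstein's inequality, Theorem 2 applies to $C^1$, to $C^1\cap B^{1+2/p}_{p,r}$ for $1\le p<\infty$ and $1<r<\infty$, and to $C^1\cap H^{2,\nu}$ for $0\le\nu\le1/2$. In the last case $q=2$ and $\kappa_0=(1-2\nu)/9$. When $\kappa_0>0$, part (b) excludes $u(t)$, even locally, from every space $B^{1+2/p}_{p,\infty}$ with $p<\infty$.

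To my knowledge, the following features are new.

1. The loss from critical data exceeds every power of the logarithm.
2. Both kinds of regularity fail at every nonzero time, however large, and in every open set.
3. This behaviour is generic and needs no symmetry.
4. For $0<\nu<1/2$, data in $C^1\cap H^{2,\nu}$ leave $H^2$ itself, and indeed every $H^{2,-m}$.

I do not claim that the exponent $1/9$ is optimal. At the endpoint $\nu=1/q'$, only (a) has content.

### Method

We add many weak, nested vortex bubbles to a smooth solution. Nested bubbles, and the passage from large deformation to norm inflation, come from [3]. The integral giving the strain at the centre is the one in the key lemma of Kiselev and Šverák [13]. Data whose strain cancels initially were used in [10, 12]. An effective equation in time and logarithmic scale was used for vortex patches in [9].

The new mechanism is a *delayed* instability. Our bubbles have sixfold symmetry, so they respond only quadratically to a small deformation $e^\gamma$. If $s$ denotes the total amplitude of the larger bubbles, the model equation is
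$$\gamma_{st}=\tanh^2\gamma/\cosh^2\gamma,\qquad\gamma(0,t)=t,\qquad\gamma(s,0)=0 .$$
Its solution has a front at $s\approx t^{-2}$, beyond which $\gamma$ grows like $s^{1/4}$. An energy identity shows that an arbitrary background cannot undo this deformation later.

We use the following standard facts of Yudovich theory (see [15]). Smooth data give global smooth solutions. For continuous $\omega_0$, the functions $u,\omega,\Phi$ are jointly continuous, $\Phi(t,\cdot)$ is an area-preserving homeomorphism, and $\omega(t,\Phi(t,x))=\omega_0(x)$. Uniform convergence of continuous initial vorticities implies uniform convergence of $u,\omega,\Phi$ on bounded time intervals.

## 2. Strains and profiles

Identify $\mathbb R^2$ with $\mathbb C$. Write $M\in SL_2(\mathbb R)$ as $Mz=\alpha z+\beta\bar z$, and put $\mu=\beta/\alpha$. Then
$$|\alpha|^2-|\beta|^2=1,\qquad|\mu|<1,\qquad\|M\|=\|M^{-1}\|=|\alpha|+|\beta|\le2|\alpha| .$$
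For $S\in\mathbb C$, let $[S]$ be the map $z\mapsto S\bar z$. For a continuous function $S(t)$, let $M_S$ solve $\dot M=[S]M$, $M(0)=I$. Its coefficients satisfy
$$\dot\alpha=S\bar\beta,\qquad\dot\beta=S\bar\alpha,\qquad\dot\mu=S/\alpha^2.\tag{2.1}$$

A *profile* is a real function $g\in C_c^\infty(\mathbb C\setminus\{0\})$ with mean zero. The planar velocity of the vorticity $g\circ M^{-1}$ is $\frac i{2\pi}\int g(y)(\overline{x-My})^{-1}dy$. Its gradient at $x=0$ is $[K_g(M)]$, where
$$K_g(M)=-\frac i{2\pi}\int\frac{g(y)}{(\overline{My})^2}\,dy=\overline{\left(\frac{F_g(\mu)}{\alpha^2}\right)},\tag{2.2}$$
$$F_g(\mu)=\frac i{2\pi}\sum_{m\ge0}(m+1)(-\mu)^m\iint g(re^{i\vartheta})e^{-i(2m+2)\vartheta}\,\frac{dr\,d\vartheta}r .$$
If $g$ is supported in a fixed annulus $\mathbb A=\{1/D<|y|<D\}$, then Cauchy–Schwarz and Parseval in $\vartheta$ give
$$\|F_g\|_\infty:=\sup_{|\mu|<1}|F_g(\mu)|\le C_D\|g\|_{H^2},\qquad|K_g(M)|\le4\|F_g\|_\infty\|M\|^{-2}.\tag{2.3}$$
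By taking sums of functions $\chi(r)\operatorname{Re}(ce^{i(2m+2)\vartheta})$, we see that **every complex polynomial equals $F_g$ for some profile supported in $\{1<|y|<2\}$**.

Call $g$ *balanced* if $K_g(I)=0$, that is, if $F_g(0)=0$. Rotations preserve this property.

**Lemma 3.** Let $g_1,\dots,g_N$ belong to a fixed finite family of balanced profiles, and let $\rho>0$ be small. The velocity $w$ on $\mathbb T^2$ with vorticity $\sum_ja_jg_j((x-x_0)/\rho^j)$ satisfies
$$\|w\|_{q,\nu}\le C|\log\rho|^\nu\,\|(j^\nu a_j)\|_{\ell^q},$$
with $C$ independent of $N$, $\rho$ and the $a_j$.

*Proof.* The planar velocity gradient of a balanced profile is smooth and vanishes at $0$. It is therefore $O(\min(|y|,|y|^{-2}))$. Summing over the scales $\rho^j$ gives the bound $C\max|a_j|$. The periodic and planar Biot–Savart kernels differ locally by a smooth function. Hence $\|w\|_{C^1}\le C\max|a_j|$.

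Next, $\|\Delta_nf\|_{L^1}\le C\min(\|f\|_{L^1},2^{-3n}\|f\|_{W^{3,1}})$. So for $g$ in a bounded subset of $C_c^\infty$ and small $r$,
$$2^{2n}\|\Delta_n(g(\cdot/r))\|_{L^1}\le C2^{-|n-\log_2(1/r)|}.\tag{2.4}$$
The numbers $n_j=j\log_2(1/\rho)$ are $1$-separated, and $(1+n)^\nu\le(1+n_j)^\nu(1+|n-n_j|)^\nu$. Schur's test finishes the proof. ∎

## 3. Reduction of Euler to a recursion

A *background* consists of a smooth solution $u^b$ and a disc $U$, with centre $x_0$ and radius less than $1$, such that:

- $\omega^b_0$ equals a constant $2\Omega$ on $U$;
- the symmetric part of $\nabla u_0^b(x_0)$ is nonzero.

Put $X^b(t)=\Phi^b(t,x_0)$. Since vorticity is transported, we can write
$$\nabla u^b(t,X^b(t))=R(t)\big(i\Omega+[\sigma(t)]\big)R(t)^{-1},\qquad R(t)=e^{i(\varphi+\Omega t)},$$
where $\sigma$ is smooth and the constant $\varphi$ is chosen so that $\sigma(0)>0$.

Fix a background, a time $T$, and a finite family of profiles supported in an annulus $\mathbb A=\{1/D<|y|<D\}$. Take $g_1,\dots,g_N$ from this family, amplitudes $a_j>0$, and scales $r_j=\rho^j$. Let $u$ be the smooth solution with
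$$\omega_0=\omega_0^b+\sum_{j=1}^Na_j\,g_j\Big(\frac{e^{-i\varphi}(x-x_0)}{r_j}\Big).\tag{3.1}$$

Lift everything to the plane and put $X(t)=\Phi(t,x_0)$. Let $\omega_j(t)\in C_c^\infty(\mathbb R^2)$ be the $j$-th summand transported by $u$, and let $w_j$ be its planar velocity. Note that $\omega_j(t)$ vanishes near $X(t)$. Define $G_j$, $L_j$ and $\theta_j$ by
$$G_j=\nabla u^b(t,X^b)+\sum_{l<j}\nabla w_l(t,X),\qquad\dot L_j=G_jL_j,\qquad L_j(0)=R(0),$$
$$\omega_j(t,X+r_jL_jy)=a_j\theta_j(t,y).$$
Then $\theta_j(0)=g_j$. By (2.2), we have $G_j=R(i\Omega+[S_j])R^{-1}$ and $L_j=RM_j$, where $M_j=M_{S_j}$ and
$$S_1=\sigma,\qquad S_{j+1}=S_j+a_j\big(K_{g_j}(M_j)+e_j\big)\quad(1\le j<N).\tag{3.2}$$
Here $e_j=K_{\theta_j-g_j}(M_j)$. These identities are exact.

**Proposition 4.** There are constants $\varepsilon_0,C>0$, depending only on the fixed objects above, with the following property. Suppose that $\Lambda\ge1$, that
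$$\varepsilon:=\max_ja_j+\Lambda^8\rho^{1/3}\le\varepsilon_0,$$
and that $\max_j\|M_j\|\le\Lambda$ on $[0,T']\subset[0,T]$. Then for all $j$ and all $t\le T'$:

(i) $\operatorname{supp}\theta_j(t)\subset\mathbb A$ and $\|\theta_j(t)-g_j\|_{H^2}+|e_j(t)|\le C\varepsilon t$.

(ii) For $y\in\mathbb A$, the point $x=X+r_jL_jy$ lies in $\Phi(t,U)$, and
$$\omega(t,x)=2\Omega+a_j\theta_j(t,y),\qquad\|\nabla u(t,x)\|\ge|S_j(t)|-C\Lambda^2\varepsilon .$$

*Proof.* **Step 1: the background.** The $L^2$ stability estimate around the smooth solution $u^b$ gives $\|u-u^b\|_{L^2}\le C\rho$. The vorticities are uniformly bounded, so $\|u-u^b\|_{W^{1,4}}\le C$. Interpolation, followed by Gronwall's inequality, gives
$$\|u-u^b\|_{L^\infty}+\|\Phi-\Phi^b\|_{L^\infty}\le C\rho^{1/3}.$$
Choose $\ell>0$ with $B(X^b(t),3\ell)\subset\Phi^b(t,U)$ for $t\le T$. For small $\rho$ we then have $B(X^b(t),2\ell)\subset\Phi(t,U)$.

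Put $v=u-\sum_jw_j$. In $B(X^b,2\ell)$ the field $v-u^b$ has zero divergence and zero curl, so it is harmonic. Also
$$\|w_j\|_{L^\infty}\le C\|\omega_j\|_{L^1}^{1/2}\|\omega_j\|_{L^\infty}^{1/2}\le Cr_j .$$
Interior estimates yield
$$\|v-u^b\|_{C^3(B(X^b,\ell))}\le C\rho^{1/3}.\tag{3.3}$$

**Step 2: the equation for $\theta_j$.** For a vector field $f$, put
$$\mathcal T_jf(y)=r_j^{-1}L_j^{-1}\big(f(X+r_jL_jy)-f(X)\big).$$
At corresponding points, $|\nabla^m\mathcal T_jf|\le C\Lambda^{m+1}r_j^{m-1}|\nabla^mf|$ for $m\ge1$. Regarding matrices as linear vector fields, we have $\partial_t\theta_j+b_j\cdot\nabla\theta_j=0$, with the divergence-free field
$$b_j=\mathcal T_j(u-G_j)=\mathcal T_j(v-G_1)+\sum_{l<j}\mathcal T_j\big(w_l-\nabla w_l(X)\big)+\sum_{l>j}\mathcal T_jw_l+\mathcal T_jw_j .$$
Assume, as a bootstrap hypothesis, that $\operatorname{supp}\theta_j\subset\overline{\mathbb A}$ and $\|\theta_j\|_{H^3}\le\|g_j\|_{H^3}+1$ for all $j$. We claim that
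$$\|b_j\|_{H^3(\mathbb A)}\le C\varepsilon.\tag{3.4}$$

The set $X+r_jL_j\overline{\mathbb A}$ lies in $\{r_j/(D\Lambda)\le|x-X|\le D\Lambda r_j\}$. If $\varepsilon_0$ is small, then $2D^2\Lambda^2\rho\le1$, so these annuli are disjoint, and they lie in $B(X^b,\ell)$. We estimate the four parts of $b_j$ in turn.

*The background term.* For $|x-X|\le D\Lambda r_j$, (3.3) gives $|\nabla v-G_1|\le C(\rho^{1/3}+\Lambda\rho)$ and $|\nabla^2v|+|\nabla^3v|\le C$. So this term is $O(\Lambda^8\rho^{1/3})$ in $C^3(B_D)$, where $B_D=\{|y|<D\}$.

*Larger bubbles, $l<j$.* On the same disc, $|\nabla^mw_l|\le Cr_l^2(\Lambda/r_l)^{m+1}$. The corresponding term and its gradient vanish at $y=0$. Its derivatives of order $m=2,3$ are $O(\Lambda^{2m+2}(r_j/r_l)^{m-1})$. So it is $O(\Lambda^8\rho^{j-l})$ in $C^3(B_D)$.

*Smaller bubbles, $l>j$.* Here $|\mathcal T_jw_l|\le C\Lambda r_l/r_j$. For $|x-X|\ge r_j/(D\Lambda)$ we have $|\nabla^mw_l|\le Cr_l^2(\Lambda/r_j)^{m+1}$. So this term is $O(\Lambda^8\rho^{l-j})$ in $C^3(\mathbb A)$.

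*Self-interaction.* Since $\det L_j=1$,
$$\mathcal T_jw_j=a_j\big(\nabla^\perp\psi-\nabla^\perp\psi(0)\big),\qquad\psi=\tfrac1{2\pi}\log|L_j\cdot|*\theta_j .$$
After a rotation of $y$,
$$\nabla\log|L_jy|=\frac{(y_1,\lambda^2y_2)}{y_1^2+\lambda^2y_2^2},\qquad\lambda=\|L_j\|^{-2}\le1 .$$
Fix $y_2\ne0$. As functions of $y_1$, the two components are $\pi$ times a conjugate Poisson kernel and $\pm\pi\lambda$ times a Poisson kernel. Their Fourier transforms are bounded by $\pi$. Hence
$$\sup_{y_2}\|\nabla\psi(\cdot,y_2)\|_{L^2(\mathbb R)}\le C\int\|\theta_j(\cdot,y_2')\|_{L^2(\mathbb R)}\,dy_2'\le C\|\theta_j\|_{L^2}.$$
The same estimate applies to derivatives. Thus $\|\nabla\psi\|_{H^3(B_D)}\le C\|\theta_j\|_{H^3}$, **uniformly in $L_j$**. This also bounds $|\nabla\psi(0)|$, so the self-interaction term is $O(a_j)$ in $H^3(\mathbb A)$. Summing the four contributions proves (3.4).

**Step 3: conclusion.** The transport estimate in $H^3$ gives $\frac d{dt}\|\theta_j\|_{H^3}\le C\varepsilon\|\theta_j\|_{H^3}$. The support of $\theta_j$ moves with speed at most $C\varepsilon$. So the bootstrap closes if $\varepsilon_0$ is small. Moreover
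$$\|\partial_t\theta_j\|_{H^2}\le C\|b_j\|_{H^2(\mathbb A)}\|\theta_j\|_{H^3}\le C\varepsilon .$$
With (2.3), this proves (i). Part (ii) follows from Step 1, the disjointness of the annuli, the identity $\nabla u=G_j+L_j(\nabla b_j)L_j^{-1}$, and $\|G_j\|=|\Omega|+|S_j|$. ∎

## 4. The scalar front and its stability

All constants in this section are absolute. Put
$$k(x)=\frac{\tanh^2x}{\cosh^2x},\qquad V(x)=\int_0^xk=\tfrac13\tanh^3x .$$
All derivatives of $k$ are bounded. Picard iteration therefore gives a unique smooth function $\gamma$ on $[0,\infty)^2$ with
$$\gamma(s,t)=t+\int_0^s\!\!\int_0^tk(\gamma)\,dt'\,ds'.$$
Here $\gamma_t\ge1$ is nondecreasing in $s$, while $\gamma_s$ is nondecreasing in $t$ and positive for $t>0$.

We will use the following comparison principle. If $f$ and $P\ge0$ are bounded and $f\le\int_0^s\int_0^tPf$ on a rectangle with a corner at the origin, then $f\le0$ there. To see this, iterate the same inequality for the positive part of $f$.

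**Lemma 5.** There is $\delta\in(0,1)$ such that, for $s\ge0$ and $0<t\le\delta/4$:

(a) $\gamma_s\gamma_t\ge V(\gamma)$ if $\gamma\le\delta$;

(b) $\gamma_s\gamma_t\ge c(1+\gamma)^{-3}$ if $\gamma\ge\delta$;

(c) $cs^{1/4}-Ct^{-1/2}\le\gamma\le C(1+s^{1/4})$.

*Proof.* Choose $\delta$ so that $k(x)\le xk'(x)\le3k(x)$ on $[0,\delta]$. In the region $\{\gamma\le\delta\}$, the function $\gamma_t=1+\int_0^sk(\gamma)$ is nondecreasing in $t$. Hence $V(\gamma)=\int_0^tk(\gamma)\gamma_t\,dt'\le\gamma_s\gamma_t$, which is (a).

The function $Y_m=\gamma+ms\gamma_s-t\gamma_t$ vanishes on both axes and satisfies
$$\partial_s\partial_tY_m=k'(\gamma)Y_m+mk(\gamma)-\gamma k'(\gamma).$$
Comparison with $m=1$ and $m=3$ gives
$$\gamma+s\gamma_s\le t\gamma_t\le\gamma+3s\gamma_s\qquad\text{where }\gamma\le\delta.\tag{4.1}$$

*Location of the front.* Let $s_*(t)=\sup\{s:\gamma(s,t)\le\delta\}$. Since $k(x)\le x^2$, the equality $\gamma(s,t)=2t$ forces $t\le4st^3$. Thus $s_*(t)\ge1/(4t^2)$.

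For $1/(4t^2)\le s\le s_*(t)$, put $\lambda=s\gamma_s/\gamma$. By (a), (4.1) and $\gamma\ge t$,
$$\lambda(1+3\lambda)\ge st\,V(\gamma)/\gamma^2\ge c\,st\gamma\ge c/4 .$$
So $\lambda$ is bounded below, and therefore $\lambda^2\ge c\,st\gamma$. That is,
$$\gamma_s\ge c\,\gamma^{3/2}\sqrt{t/s}.\tag{4.2}$$
Integrating $\gamma^{-3/2}\gamma_s$ gives $t^{-1/2}\ge c\sqrt t\,\big(\sqrt s-1/(2t)\big)$. Consequently
$$\tfrac14t^{-2}\le s_*(t)\le Ct^{-2}.\tag{4.3}$$

*Beyond the front.* On the curve $\gamma=\delta$, (4.1)–(4.3) give
$$\gamma_s\ge cs^{-3/4},\qquad\gamma_t\ge ct^{-3/2}.$$
By the monotonicity of $\gamma_s$ in $t$ and of $\gamma_t$ in $s$, both bounds hold wherever $\gamma\ge\delta$ and $t\le\delta/4$. Integrating the first from $s_*(t)$ proves the lower bound in (c). For $s\le s_*(t)$ that bound is trivial by (4.3).

The lower bound in (c) gives $s^{1/4}\le Ct^{-1/2}(1+\gamma)$. Hence
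$$\gamma_s\ge ct^{3/2}(1+\gamma)^{-3}\qquad\text{where }\gamma\ge\delta,\tag{4.4}$$
and (b) follows.

Finally, $\partial_s(\gamma_t^2)=2k(\gamma)\gamma_t$ and (4.1) give
$$\gamma_t(s_*(t),t)^2\le1+\frac2t\int_0^{s_*(t)}k(\gamma)(\gamma+3s\gamma_s)\,ds\le Ct^{-3}.$$
By (4.4),
$$\int_{s_*(t)}^\infty k(\gamma)\,ds\le Ct^{-3/2}\int_0^\infty(1+x)^3k(x)\,dx .$$
So $\gamma_t\le Ct^{-3/2}$ for all $s$. If $\gamma(s,t)>\delta$, choose $t'<t$ with $\gamma(s,t')=\delta$. Then $\gamma(s,t)\le\delta+C(t')^{-1/2}\le\delta+Cs^{1/4}$ by (4.3). ∎

Let $K(M)=\overline{\mu^2/\alpha^2}$, which is $K_g(M)$ when $F_g(\mu)=\mu^2$. The real strain $S=\gamma_t$ has coefficients $\alpha_*=\cosh\gamma$ and $\beta_*=\sinh\gamma$, and it solves $\partial_sS=K(M_S)$. We show that this solution is stable under complex errors, uniformly in $s$.

**Lemma 6.** There are $\tau_0\in(0,\delta/4]$ and $\eta_0>0$ with the following property. Let $\tau\le\tau_0$, $\eta\le\eta_0$ and $A>0$. Let $s\mapsto S(s,\cdot)\in C([0,\tau];\mathbb C)$ be a step function on $[0,A)$ with finitely many steps, and put $M(s,\cdot)=M_{S(s,\cdot)}$. Suppose that
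$$\Big|S(s,t)-1-\int_0^sK(M(s',t))\,ds'\Big|\le\eta t^{3/4}.$$
Then on $[0,A)\times[0,\tau]$,
$$|S-\gamma_t|\le\gamma_t/10,\qquad0.9\gamma\le\log\|M\|\le1.1\gamma,\qquad|\mu-\tanh\gamma|\le C\eta .$$

*Proof.* At $t=0$ we have $S=\gamma_t=1$. Work on the maximal time interval on which $|S-\gamma_t|\le\gamma_t/10$ for all $s$. Put
$$d(s,t)=\int_0^t|S-\gamma_t|\,dt'\le\gamma/10 .$$

*Size of $M$.* Clearly $\|M\|\le e^{1.1\gamma}$. The vector $z=M1$ satisfies $\partial_t(z^2)=2S|z|^2$. Hence $\partial_t\operatorname{Re}z^2\ge1.8\gamma_t\operatorname{Re}z^2$, and so $\|M\|\ge e^{0.9\gamma}$.

*Variation of $K$.* Comparing the Picard series of (2.1) term by term gives
$$|\alpha-\alpha_*|\le\cosh(\gamma+d)-\cosh\gamma,\qquad|\beta-\beta_*|\le\sinh(\gamma+d)-\sinh\gamma .$$
The sum of these bounds is at most $de^{1.1\gamma}$. Since $|\alpha|\ge\frac12e^{0.9\gamma}$ and $\alpha_*\ge\frac12e^\gamma$, we get
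$$|\alpha^{-2}-\alpha_*^{-2}|\le Ce^{-1.7\gamma}d,\qquad|\mu-\tanh\gamma|\le Ce^{0.2\gamma}d.\tag{4.5}$$
It follows that $|K(M)-k(\gamma)|\le Ce^{-\gamma}d$. For $\gamma\le1$ we have the sharper bound
$$|K(M)-k(\gamma)|\le|\beta^2-\beta_*^2|+4\beta_*^2|\alpha-\alpha_*|\le(2.1\gamma+C\gamma^2)\,d,$$
because $|\beta^2-\beta_*^2|\le\sinh^2(\gamma+d)-\sinh^2\gamma=\sinh(2\gamma+d)\sinh d$. Thus, for a small $\delta_1\in(0,\delta]$,
$$|K(M)-k(\gamma)|\le P(\gamma)\,d,\qquad P(x)=\begin{cases}2.15\,x,&x\le\delta_1,\\ Ce^{-x},&x>\delta_1.\end{cases}$$
Therefore
$$d_t\le\eta t^{3/4}+\int_0^sP(\gamma)\,d\;ds'.\tag{4.6}$$

*A supersolution.* Put $\phi(x)=x^{7/4}$ on $[0,\delta_1]$. There
$$\phi'k+\phi''V=\big(\tfrac{35}{16}x+O(x^3)\big)\phi\ge P\phi,$$
provided $\delta_1$ is small enough, since $35/16>2.15$.

By Lemma 5, there is $c_*>0$ with $\gamma_s\gamma_t\ge c_*(1+\gamma)^{-3}$ wherever $\gamma\ge\delta_1$. Extend $\phi$ as a $C^1$ function by solving
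$$\phi''=c_*^{-1}(1+x)^3P\phi\qquad\text{for }x>\delta_1 .$$
Then $\phi$ is increasing and convex, so $\phi\le x\phi'$. Hence $(\log\phi')'\le c_*^{-1}x(1+x)^3P$ for $x>\delta_1$. The right side is integrable, so $\phi'$ is bounded.

Put $H=\phi(\gamma)$. For each $t>0$ and all but at most one $s$, Lemma 5 gives
$$H_{st}=\phi'(\gamma)k(\gamma)+\phi''(\gamma)\gamma_s\gamma_t\ge P(\gamma)H .$$
Take $\tau_0=\min(\delta_1,\delta/4)$. Then $H_t(0,t)=\frac74t^{3/4}$, so
$$H_t\ge t^{3/4}+\int_0^sP(\gamma)H\,ds' .$$
Comparison with (4.6) gives $d\le\eta H$. Inserting this into (4.6),
$$|S-\gamma_t|=d_t\le\eta H_t\le\eta\|\phi'\|_\infty\gamma_t .$$
For $\eta_0\|\phi'\|_\infty\le1/20$, this closes the bootstrap.

Finally, (2.1) and (4.5), together with $d\le C\eta\gamma$, give $|\partial_t(\mu-\tanh\gamma)|\le C\eta(1+\gamma)e^{-\gamma}\gamma_t$. Integrating in $t$ proves the last assertion. ∎

## 5. Large deformation at all positive times

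**Proposition 7.** Let $\sigma\in C^2([0,T];\mathbb C)$ with $\sigma(0)>0$, and let $0<t_1\le T$. There are balanced profiles $g^\flat$ and $g\ne0$, supported in $\{1<|y|<2\}$, and constants $c_1,C_1,\zeta_0>0$ and $A_0\ge1$, with the following property.

Let $A\ge A_0$ and $1<J\le N$. Suppose that
$$g_j=g^\flat\ \ (j<J),\qquad g_j=g\ \ (j\ge J),\qquad\sum_{j<J}a_j=1,\qquad\sum_{j=J}^Na_j=A .$$
Suppose that continuous functions $S_j$ satisfy (3.2) on $[0,T']\subset[0,T]$, with
$$0<a_j\le\epsilon,\qquad|e_j(t)|\le\epsilon t,\qquad\zeta:=A\epsilon\le\zeta_0 .$$
Then
$$\max_j\|M_j(t)\|\le e^{C_1A^{1/4}}\quad(0\le t\le T'),\qquad\|M_N(t)\|\ge e^{c_1A^{1/4}}\quad(t_1\le t\le T').$$

*Proof.* Use $\sigma(0)t$ as the time variable, and divide the strains, profiles and errors by $\sigma(0)$. This changes $\epsilon$ by at most a fixed factor, so we may assume $\sigma(0)=1$. Choose
$$F_{g^\flat}(\mu)=-\overline{\sigma'(0)}\,\mu,\qquad F_g(\mu)=\mu^2 .$$
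Constants below depend only on $\sigma$, $T$ and $t_1$.

**Step 1: the first block removes $\sigma'(0)$.** For $j\le J$ we have $|S_j|\le C$ and $\|M_j\|\le C$. From (2.1) and (3.2) we obtain, in turn,
$$\mu_j=O(t),\qquad S_j=1+O(t),\qquad\alpha_j=1+O(t^2),\qquad\mu_j=t+O(t^2).$$
Thus $K_{g^\flat}(M_j)=-\sigma'(0)t+O(t^2)$, and
$$S_J=1+O(t^2+\epsilon t).$$

**Step 2: short times.** For $j\ge J$, put $s_j=\sum_{J\le l<j}a_l$. Set $S(s,t)=S_j(t)$ for $s_j\le s<s_{j+1}$. We have $|S_j|\le CA$, so $|K(M_j)|\le|\mu_j|\le CAt$. Replacing the sum in (3.2) by an integral therefore costs at most $C\epsilon At$, and
$$\Big|S-1-\int_0^sK(M)\,ds'\Big|\le C(t^2+\zeta t).$$
For $t\le\tau\le1$, the right side is at most $\eta(\tau)t^{3/4}$, where $\eta(\tau)=C(\tau^{5/4}+\zeta)$.

Fix $t_0\le\min(t_1,\tau_0)$ and take $\zeta_0$ small, so that $\eta(t_0)\le\eta_0$. Lemmas 5 and 6 prove the required upper bound for $t\le\min(t_0,T')$. If $T'<t_0$, there is nothing more to prove. Otherwise they also give
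$$\log\|M(s,t_0)\|\ge cs^{1/4}-C.\tag{5.1}$$
Between $t_0$ and $T'$, the quantity $\log\|M_j\|$ changes by at most
$$\Gamma_j:=\int_{t_0}^{T'}|S_j|\,dt .$$
Since $s_N\ge A-1$, it remains to prove that $\Gamma_j\le C$ for all $j\ge J$.

**Step 3: the direction of stretching.** We claim that
$$|1-\mu(s,t_0)|\le C\big((1+s)^{-5/8}+\zeta\big).\tag{5.2}$$
Only large $s$ needs an argument. Put $\tau=Bs^{-1/2}$, where the constant $B$ is so large that Lemma 5(c) gives $\gamma(s,\tau)\ge cs^{1/4}$. For large $s$ we have $\tau\le t_0$. Lemma 6 on $[0,\tau]$ gives
$$|1-\mu(s,\tau)|\le C\eta(\tau)+2e^{-2\gamma(s,\tau)}.$$
Lemma 6 on $[0,t_0]$ and (2.1) give
$$|\mu(s,t_0)-\mu(s,\tau)|\le C\int_\tau^{t_0}e^{-1.8\gamma}\gamma_t\,dt\le Ce^{-\gamma(s,\tau)}.$$
These two bounds prove (5.2).

**Step 4: later times.** By (2.1), we have the exact identity
$$\operatorname{Re}\big(S_j\overline{K(M_j)}\big)=\tfrac13\tfrac d{dt}\operatorname{Re}\mu_j^3 .$$
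Hence, for $J\le j<N$,
$$|S_{j+1}|^2-|S_j|^2\le\tfrac23a_j\tfrac d{dt}\operatorname{Re}\mu_j^3+C\epsilon a_j(1+|S_j|).\tag{5.3}$$
Since $|\mu_j|<1$, we also have $\operatorname{Re}\mu_j(T')^3-\operatorname{Re}\mu_j(t_0)^3\le3|1-\mu_j(t_0)|$.

Let $Q\ge2$ be a constant to be chosen. Require $A_0>Q$ and $\zeta_0\le1/Q$, and put
$$\Gamma=\max\{\Gamma_j:\ j\ge J,\ s_j\le Q\}.$$
Sum (5.3) and integrate over $[t_0,T']$. By Cauchy–Schwarz and (5.2),
$$\Gamma^2\le C+C\int_0^Q|1-\mu(s,t_0)|\,ds+C\zeta(1+\Gamma)\le CQ^{3/8}+C\Gamma .$$
So $\Gamma\le C_2Q^{3/16}$, with $C_2$ independent of $Q$.

For the remaining indices, use $\|M_j(t)\|\ge e^{-\Gamma_j}\|M_j(t_0)\|$ on $[t_0,T']$. By (2.3), (3.2) and (5.1),
$$\Gamma_{j+1}\le\Gamma_j+Ce^{2\Gamma_j}\int_{s_j}^{s_{j+1}}e^{-cs^{1/4}}ds+C\epsilon a_j .$$
Start from the last index with $s_j\le Q$. As long as $\Gamma_j\le C_2Q^{3/16}+1$, the increments sum to at most
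$$Ce^{2C_2Q^{3/16}}\int_{Q-1}^\infty e^{-cs^{1/4}}ds+C\zeta .$$
Since $3/16<1/4$, we can fix $Q$ large and then $\zeta_0$ small so that this is less than $1$. Induction gives $\Gamma_j\le C_2Q^{3/16}+1$ for all $j\ge J$. ∎

**Proposition 8.** Fix a background, integers $n,p\ge2$, and $0<\kappa<\kappa_0$. There are smooth data arbitrarily close to $u_0^b$ in $\|\cdot\|_{q,\nu}$ with the following property. For every $t\in[1/n,n]$, there is $h$ with $0<|h|<1/n$ and
$$\int_{\Phi(t,U)}|D_h\omega(t)|^p\,dx>n|h|^2e^{|\log|h||^\kappa}.\tag{5.4}$$

*Proof.* Take the profiles and constants of Proposition 7 with $T=n$ and $t_1=1/n$, and let $\mathbb A=\{1/4<|y|<4\}$. The number
$$b_0=\frac{1+\nu/4}{1/q'-\nu}\ge2$$
satisfies $\kappa_0=1/(4b_0+1)$. Choose $b>b_0$ with $\kappa(4b+1)<1$. For a large integer $A$, use (3.1) with
$$m=\lceil A^{b-1}\rceil,\quad a_j=\frac1m,\quad J=m+1,\quad N=m(A+1),\quad\Lambda=e^{2C_1A^{1/4}},\quad\rho=\Lambda^{-30}.$$
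By Lemma 3, as $A\to\infty$,
$$\|u_0-u_0^b\|_{q,\nu}\le CA^{\nu/4}m^{-1}N^{\nu+1/q}\le CA^{1+\nu/4-b(1/q'-\nu)}\to0 .$$

In Proposition 4 we have $\varepsilon=m^{-1}+\Lambda^{-2}$. Since $b>2$, it follows that $A\varepsilon\to0$. On any interval $[0,T']$ where $\max_j\|M_j\|\le\Lambda$, Propositions 4 and 7 therefore improve this bound to $\Lambda^{1/2}$. By continuity, both propositions apply on all of $[0,n]$.

Fix $t\in[1/n,n]$. Choose a unit vector $e$ with $|L_Ne|=\|M_N\|^{-1}$, and put $h=r_NL_Ne/4$. Since $g$ is nonzero and supported in $\{1<|y|<2\}$,
$$\min_{|e|=1}\int_{1/2<|y|<3}|g(y+e/4)-g(y)|^p\,dy>0 .$$
By Proposition 4(i), the same holds for $\theta_N(t)$, with a uniform lower bound. Proposition 4(ii) then gives
$$\int_{\Phi(t,U)}|D_h\omega(t)|^p\,dx\ge cm^{-p}r_N^2\ge cm^{-p}e^{2c_1A^{1/4}}|h|^2 .$$
On the other hand, $h\to0$ and
$$|\log|h||\le N|\log\rho|+\log(4\Lambda)\le CA^{b+1/4}.$$
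Since $\kappa(b+1/4)<1/4$, inequality (5.4) holds for large $A$, uniformly in $t$. ∎

## 6. Large velocity gradient at all positive times

Large deformation by itself bounds the strain from below only on average in time. We now produce large strain at each prescribed time.

Fix a background and $T>0$. For each profile $g$, the vector field $S\mapsto K_g(M_S)$ on $C([0,T];\mathbb C)$ is bounded, and Lipschitz on bounded sets. It generates a global flow $\mathcal F_g^s$, and $\mathcal F_{-g}^s$ is the inverse of $\mathcal F_g^s$.

A *path* starts at $\sigma$ and follows finitely many of these flows in succession, using balanced profiles. Its points are called *reachable*. Since paths can be retraced, any finite set of reachable points lies on a single path.

The recursion (3.2) is Euler's polygonal method for a path, provided the $a_j$ are grouped into consecutive blocks whose sums are the durations of the pieces. By the discrete Gronwall inequality, it converges uniformly to the path as $\max_j(a_j+\|e_j\|_\infty)\to0$.

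**Lemma 9.** For each $t_1\in(0,T]$, the values $S(t_1)$ of the reachable points $S$ form an unbounded set.

*Proof.* Apply Proposition 7 with $e_j=0$ and let $\epsilon\to0$. This gives reachable points with $\|M_S(t_1)\|$ arbitrarily large.

Now let $S$ be reachable, put $Z=M_S(t_1)$, and suppose that $\|Z\|\ge2$. The coefficient $\mu_0=\mu(Z^{-1})$ satisfies
$$|\mu_0|=\frac{\|Z\|^2-1}{\|Z\|^2+1}\ge\frac12 .$$
Choose a profile $\tilde g$ with $F_{\tilde g}(\mu)=1-\mu/\mu_0$, and put $g=\tilde g\circ Z$. By (2.2), $K_g(M)=K_{\tilde g}(MZ^{-1})$. In particular $g$ is balanced.

Let $S^s=\mathcal F_g^sS$ and $B_s(t)=M_{S^s}(t)Z^{-1}$. Then $B_0(t_1)=I$, and Duhamel's formula gives
$$\partial_sB_s(t_1)=B_s(t_1)\int_0^{t_1}B_s(t)^{-1}\big[K_{\tilde g}(B_s(t))\big]B_s(t)\,dt .$$
Since $\|F_{\tilde g}\|_\infty\le3$, the integrand has norm at most $12$ by (2.3). Hence $\|B_s(t_1)-I\|\le e^{12Ts}-1$.

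Also $\partial_sS^s(t_1)=K_{\tilde g}(B_s(t_1))$, and $K_{\tilde g}(B)\to1$ as $B\to I$, uniformly in $|\mu_0|\ge1/2$. So there is $s_0>0$, **depending only on $T$**, such that
$$\operatorname{Re}S^{s_0}(t_1)\ge\operatorname{Re}S(t_1)+s_0/2,\qquad\|M_{S^{s_0}}(t_1)\|\ge\|Z\|/2 .$$
Starting from $\|Z\|\ge2^m$, we can repeat this step $m$ times. We obtain two reachable points whose values at $t_1$ differ by at least $ms_0/2$, and $m$ is arbitrary. ∎

**Proposition 10.** Fix a background and an integer $n\ge2$. For $0\le\nu\le1/q'$, there are smooth data arbitrarily close to $u_0^b$ in $\|\cdot\|_{q,\nu}$ such that
$$\operatorname{Lip}\big(u(t);\Phi(t,U)\big)>n\qquad\text{for every }t\in[1/n,n].\tag{6.1}$$

*Proof.* Take $T=n$. By Lemma 9 and compactness, there are finitely many reachable points such that, at each $t\in[1/n,n]$, one of them satisfies $|S(t)|>n+2$. Fix a path through all of them, and an annulus containing the supports of its profiles.

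Given $\epsilon>0$, choose finitely many amplitudes
$$0<a_j\le\frac{\epsilon}{j\log(j+1)}$$
whose consecutive block sums are the durations of the pieces of the path. This is possible because the series on the right diverges. Let the $g_j$ be the corresponding profiles, and use the data (3.1).

As long as $|e_j|\le1$ for all $j$, the recursion (3.2) bounds all $|S_j|$ by a constant $C_3$ that depends only on the path. Fix $\Lambda=2e^{C_3T}$. If $\rho$ and $\epsilon$ are small, a continuity argument shows that Proposition 4 applies on all of $[0,T]$.

Now fix $\rho$ so small that, for all sufficiently small $\epsilon$, two things hold. First, each chosen reachable point is within distance $1$ of some $S_j$. Second, $C\Lambda^2\varepsilon<1$ in Proposition 4(ii). That proposition then gives (6.1).

Finally, $\nu q\le q-1$ and $q>1$. Lemma 3 gives
$$\|u_0-u_0^b\|_{q,\nu}\le C|\log\rho|^\nu\,\epsilon\,\Big(\sum_{j\ge1}\frac1{j\log^q(j+1)}\Big)^{1/q},$$
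which tends to $0$ with $\epsilon$. ∎

## 7. Proofs of the theorems

*Proof of Theorem 2.* **Backgrounds are dense.** Fix a disc $U$ with centre $x_0$, and a smooth datum $u_0$. Let $\chi$ be a cutoff equal to $1$ near $0$, and put
$$f_r=\chi((x-x_0)/r)\,\big(\omega_0-\omega_0(x_0)\big).$$
Then $f_r=r\,g_r((x-x_0)/r)$, with $g_r$ bounded in $C_c^\infty$. In particular $\|f_r\|_{C^{1/2}}\to0$ as $r\to0$.

Consider the velocity whose vorticity is $f_r$ minus its mean. By (2.4) and the Schauder estimate, it tends to $0$ in $\|\cdot\|_{q,\nu}$. Subtracting it from $u_0$ makes the vorticity constant near $x_0$. If the strain at $x_0$ then vanishes, add a small multiple of $\nabla^\perp\psi$, where $\psi$ is smooth and equals $(x-x_0)_1(x-x_0)_2$ near $x_0$.

Thus the data that define a background, on some smaller disc concentric with $U$, are dense in $\mathcal X$.

**Open dense sets.** Let $\mathcal O(U,n)$ be the set of data in $\mathcal X$ satisfying (6.1). Let $\mathcal O(U,n,p,\kappa)$ be the set of data such that, for every $t\in[1/n,n]$, inequality (5.4) holds for some $0<|h|<1/n$. Both conditions are preserved when $U$ is enlarged. So both sets are dense, by Propositions 8 and 10.

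They are also open. For fixed $x\ne x'$ in $U$ and fixed $h$, the quantities
$$\frac{|u(t,\Phi(t,x))-u(t,\Phi(t,x'))|}{\operatorname{dist}(\Phi(t,x),\Phi(t,x'))}\qquad\text{and}\qquad\int_U|\omega(t,\Phi(t,y)+h)-\omega_0(y)|^p\,dy$$
are continuous in $(u_0,t)\in\mathcal X\times\mathbb R$. Each of the two conditions at a single time therefore defines an open set of pairs $(u_0,t)$. Since $[1/n,n]$ is compact, the sets $\mathcal O$ are open.

**Conclusion.** Intersect these sets over a countable base of discs $U$, all integers $n,p\ge2$, and all rational $\kappa\in(0,\kappa_0)$. By Baire's theorem, the intersection $\mathcal G_+$ is a dense $G_\delta$.

Let $u_0\in\mathcal G_+$, let $t>0$, and let $W$ be open and nonempty. Some disc $U$ of the base satisfies $\Phi(t,U)\subset W$. Letting $n\to\infty$ gives (a), and gives (b) for integer $p$ and rational $\kappa$. Since $\omega$ is bounded, (b) for a pair $(p,\kappa)$ implies (b) for smaller values of $p$ and $\kappa$. This covers all the stated exponents.

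Finally, $-u(-t)$ is the solution with datum $-u_0$. So $\mathcal G_+\cap(-\mathcal G_+)$ is a dense $G_\delta$ on which the conclusions hold for all $t\ne0$. ∎

*Proof of Theorem 1.* Apply Theorem 2 with $\mathcal X=C^1\cap H^2$, $q=2$ and $\nu=0$, so that $\kappa_0=1/9$. Part (a) is immediate.

Suppose that the sum in (b) is finite, and put $f=\operatorname{curl}(\chi u(t))$. For small $h$, Parseval's identity gives
$$\|D_hf\|_{L^2}^2\le C\sup_{|\xi|\ge1}\min(|h|^2,|\xi|^{-2})\,e^{(\log|\xi|)^\kappa}\le C|h|^2e^{|\log|h||^\kappa}.$$
Now $f-\chi\omega=\nabla^\perp\chi\cdot u\in H^1$, and $D_h(\chi\omega)-\chi D_h\omega=O(|h|)$. So $\|\chi D_h\omega(t)\|_{L^2}^2$ obeys the same bound. This contradicts Theorem 2(b) with $p=2$, on any open set where $|\chi|$ is bounded below. ∎
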